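\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Strong decays of singly heavy baryons and the axial anomaly\\ from the general chiral coupling of scalar and vector diquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-derivative couplings between spin-0 diquarks, spin-1 diquarks, and mesons are classified in the $SU(3)_R\times SU(3)_L$ linear sigma model.
We find two $U(1)_A$-breaking operators with two meson fields, whereas only one combination has been used so far.
The missing operator coincides with the leading $U(1)_A$-symmetric one in every pion vertex.
Pion decays of singly heavy baryons therefore do not bound the anomaly, contrary to an earlier conclusion.
We sum the symmetric terms that obey the Zweig rule to all orders in the meson field, and express their one-meson vertices, for arbitrary flavor breaking, through a single function.
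This gives two relations that determine both anomalous couplings and from which that function cancels.
A third relation, valid when two-flavor chiral symmetry is restored, needs neither a truncation in the meson field nor the Zweig rule.
We also derive the decay width in the diquark--heavy-quark picture without averaging over the diquark momentum.
This restores the $P$-wave threshold law and lowers the predicted $\Xi_b'^-$ width from $0.24$ MeV to $0.067(8)$ MeV.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Correlated pairs of quarks, or diquarks, are useful building blocks in hadron spectroscopy~\cite{Anselmino,Jaffe}. They are most easily studied in singly heavy baryons $Qqq$ ($Q=c,b$), where the heavy quark neutralizes the color of the light pair and otherwise acts as a spectator. The pion decays of these baryons have long been described by heavy-hadron chiral perturbation theory~\cite{Yan,Cheng}, and the relevant axial couplings have been computed in lattice QCD~\cite{Detmold}.

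A linear realization of chiral symmetry allows one to ask, in addition, how much of a mass or a coupling is due to the $U(1)_A$ anomaly~\cite{tHooft}. Such a theory was constructed for spin-0 diquarks in Ref.~\cite{Harada} and for spin-1 diquarks in Ref.~\cite{KimV}. It has been extended to five-quark components~\cite{Takada} and, within the Nambu--Jona-Lasinio model, to finite temperature~\cite{Suenaga}.

Strong decays require a coupling between the two spins. Its leading term, which respects $U(1)_A$, was used at the baryon level by Kawakami and Harada~\cite{Kawakami}. Kim, Oka, Suenaga, and Suzuki~\cite{KOSS} added one anomalous term with two meson fields. From the widths of $\Sigma_Q\to\Lambda_Q\pi$ and $\Xi_Q'\to\Xi_Q\pi$ they obtained $|g_2/g_1|\simeq0.11$--$0.17$ for the ratio of the two couplings, and concluded that the anomaly has little effect on the diquark--pion interaction. The later revision of the theory~\cite{KOS} keeps this interaction unchanged. It shows, however, that a higher-order symmetric mass term can compete with the anomaly in the spectrum, and the same question arises for the decays.

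In this paper, we construct the general interaction and determine which observables measure its anomalous part. We show that the widths used in Ref.~\cite{KOSS} are compatible with any anomalous share of the coupling, including zero and one. We then derive relations that do isolate the anomaly, with the symmetric Zweig-allowed terms kept to all orders. The couplings entering these relations have not been measured, so we do not obtain a number for that share. As in Ref.~\cite{KOSS}, we work at tree level.

Section~\ref{sec2} contains the classification of the operators, the one-meson vertices, and the relations that separate the anomaly. In Sec.~\ref{sec3} we derive the decay width, compare with data, and discuss chiral restoration. Section~\ref{sec4} summarizes the results, and the algebra for the vertices is given in the Appendix.

\section{Chiral effective model of diquarks}\label{sec2}

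\subsection{Diquark operators}

We use the fields of Ref.~\cite{KOSS}. All diquarks are color antitriplets, and color indices are suppressed. The spin-0 fields $d_{R,i}$ and $d_{L,i}$, the spin-1 field $d^\mu_{ij}$, and the meson nonet $\Sigma$ transform as
\begin{equation}
\begin{split}
&d_{R}\to d_{R}U_R^\dag,\qquad d_{L}\to d_{L}U_L^\dag,\\
&d^\mu\to U_Ld^\mu U_R^T,\qquad \Sigma\to U_L\Sigma U_R^\dag .
\end{split}
\end{equation}
Parity acts as $d_{R,L}\to-d_{L,R}$, $d^\mu\to-d_\mu^T$, and $\Sigma\to\Sigma^\dag$. The $U(1)_A$ charges of $(d_R,d_L,d^\mu,\Sigma)$ are $(2,-2,0,-2)$.

The scalar ($S$), pseudoscalar ($P$), axial-vector ($A$), and vector ($V$) diquarks are defined by
\begin{equation}
d_R=\frac{P+S}{\sqrt2},\quad d_L=\frac{P-S}{\sqrt2},\quad d^\mu=\frac{A^\mu+V^\mu}{\sqrt2},
\label{eigen}
\end{equation}
where $A^\mu$ is symmetric and $V^\mu$ is antisymmetric in flavor. The baryons $\Lambda_Q$ and $\Xi_Q$ contain $S$, while $\Sigma_Q$, $\Xi_Q'$, and $\Omega_Q$ contain $A$. To display the two quark flavors of a spin-0 diquark we write $S^\dag_{kj}\equiv\epsilon_{kjl}S^\dag_l$, and likewise for $P$ and $d_{R,L}$.

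\subsection{Chiral effective Lagrangian}

We consider all invariant polynomials that contain one $d^\mu$, one $d^\dag_{R}$ or $d^\dag_L$, and one derivative. It is enough to list the terms with $d_R^\dag$, since parity fixes the others. The derivative can be taken to act on a meson field, as explained in the Appendix. Coupling constants are taken to be real.

Suppose that an operator contains $N_+$ factors of $\Sigma$ and $N_-$ factors of $\Sigma^\dag$. Invariance under the center of $SU(3)_L$ requires
\begin{equation}
N_+-N_-=3n-1,\qquad n\in\mathbb Z .
\label{triality}
\end{equation}
The $U(1)_A$ charge of the operator is then $-2-2(3n-1)=-6n$, so it is anomalous exactly when $n\ne0$. For $N\equiv N_++N_-=1,2,3$ the only solutions are $n=0,1,0$, respectively.

For $N=1$ there is one singlet. For $N=2$ the left-handed indices form $3\otimes3\otimes3$, which contains one singlet. The right-handed indices form $3\otimes3\otimes\bar3\otimes\bar3$, which contains two. The two meson fields are distinguished by the derivative, so both contractions survive. The complete Lagrangian through second order is therefore
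\begin{align}
\lag^{(\le2)}_{SV}={}&\epsilon_{ijk}\,d^\mu_{ni}\,\partial_\mu\Big(g_1\Sigma^\dag+\frac{h_1}{f_\pi}\adj\Sigma\Big)_{jn}d^\dag_{R,k}\nonumber\\
&-\frac{h_2}{f_\pi}\,\epsilon_{ijk}\,d^\mu_{in}(\partial_\mu\Sigma)_{jn}\Sigma_{km}d^\dag_{R,m}\nonumber\\
&+(\text{parity image})+\text{H.c.}
\label{L2}
\end{align}
Here $\adj\Sigma=\Sigma^{-1}\det\Sigma$ is the adjugate matrix, which is quadratic in $\Sigma$.\footnote{The fact that $\adj\Sigma$ transforms like $\Sigma^\dag$ is the origin of the Kaplan--Manohar ambiguity of the quark masses~\cite{KM}. Anomalous derivative terms are known in the meson sector~\cite{Jungnickel,Giacosa}. That two-flavor invariants have both $U(1)_A$-conserving and $U(1)_A$-breaking versions was noted for light baryons in Ref.~\cite{DCH}.}

The anomalous term of Ref.~\cite{KOSS} is
\begin{equation}
\frac{g_2}{f_\pi}\epsilon_{ijk}d^\mu_{in}\big[\partial_\mu(\Sigma_{jn}\Sigma_{km})-2(\partial_\mu\Sigma)_{jn}\Sigma_{km}\big]d^\dag_{R,m}.
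\end{equation}
The identity $\epsilon_{ijk}\Sigma_{jn}\Sigma_{km}=\epsilon_{pnm}(\adj\Sigma)_{pi}$ shows that it is the special case
\begin{equation}
h_1=-g_2,\qquad h_2=2g_2 .
\label{special}
\end{equation}
No symmetry imposes this relation between $h_1$ and $h_2$.

Since $\langle\Sigma\rangle/f_\pi$ is of order one, symmetric terms of higher order need not be smaller than the anomalous ones. We therefore construct them to all orders. An operator with $n=0$ is invariant under $U(3)_R\times U(3)_L$, and is thus a sum of complete contractions with Kronecker symbols~\cite{Weyl}. In each contraction, the two indices of $d^\dag_{R,kj}$ are joined to the two indices of $d^\mu$ by alternating products of $\Sigma^\dag$ and $\Sigma$. These are the two quark lines. Any remaining meson fields form closed traces. A closed trace is an additional quark loop, which is suppressed by the Zweig rule~\cite{Manohar}.

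Let $W_r=\Sigma^\dag\Sigma\Sigma^\dag\cdots$ have $r$ factors, with $W_0=1$. Let $W^\mu_{pq}$ be $W_{p+q+1}$ with $\partial^\mu$ acting on the one factor that has $q$ factors to its left and $p$ to its right. The operators without closed traces are
\begin{equation}
O_{pqr}=d^\dag_{R,kj}\,(W^\mu_{pq})_{ji}\,(W_r)_{kl}\times
\begin{cases}d_{\mu,il}&(r\text{ even}),\\ d_{\mu,li}&(r\text{ odd}),\end{cases}
\label{Opqr}
\end{equation}
where $p+q+r$ is even. The general symmetric Lagrangian obeying the Zweig rule is
\begin{equation}
\lag_{\rm sym}=\sum_{p,q,r}\frac{(-1)^qc_{pqr}}{f_\pi^{\,p+q+r}}\,O_{pqr}+(\text{parity image})+\text{H.c.},
\end{equation}
with $c_{000}=g_1$. We collect its coefficients in the function
\begin{equation}
F(x,y,z)=\sum_{p+q+r\ {\rm even}}c_{pqr}\,x^py^qz^r .
\end{equation}
Any polynomial that is even under $(x,y,z)\to(-x,-y,-z)$ can occur.

At $N=3$, Eq.~(\ref{Opqr}) gives six operators. Three more contain a trace: ${\rm Tr}(\Sigma^\dag\Sigma)\,O_{000}$, and $d^\dag_{R,kj}\Sigma^\dag_{ji}d^\mu_{ik}$ multiplied by ${\rm Tr}(\Sigma^\dag\partial_\mu\Sigma)$ or by its conjugate. These nine operators span the third order. The next anomalous terms appear at $N=4$.

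In what follows, $\lag_{SV}$ denotes $\lag_{\rm sym}$ plus the $h_1$ and $h_2$ terms of Eq.~(\ref{L2}).

\subsection{Explicit chiral symmetry breaking}

The quark mass matrix $\mathcal M$ is included through the shift $\Sigma\to\Sigma+\mathcal M/g_s$ of Refs.~\cite{Harada,KOSS}. We expand the shifted field as
\begin{equation}
\Sigma=f_\pi\,{\rm diag}(v_1,v_2,v_3)+\sigma+i\pi .
\end{equation}
In the vacuum $(v_1,v_2,v_3)=(1,1,\alpha)$. We use $f_\pi=92.1$ MeV, $f_K=110.1$ MeV, and $\alpha=1.73$, as in Ref.~\cite{KOSS}.

Define $D=v_1v_2v_3$ and
\begin{equation}
\cF(x,y,z)=F(x,y,z)+D\Big(\frac{h_1}{xy}+\frac{h_2}{yz}\Big),
\label{calF}
\end{equation}
where $D$ is held fixed when the arguments change sign. As derived in the Appendix, the one-meson vertices of $\lag_{SV}$ for arbitrary $v_i$ are
\begin{widetext}
\begin{align}
\lag_{SV}=\sum_{i,j,k}\Big[&-i\cF(v_i,v_j,v_k)\,S^\dag_{kj}A^\mu_{ki}\partial_\mu\pi_{ji}
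+i\cF(v_i,v_j,-v_k)\,P^\dag_{kj}V^\mu_{ki}\partial_\mu\pi_{ji}\nonumber\\
&+\cF(v_i,-v_j,v_k)\,P^\dag_{kj}A^\mu_{ki}\partial_\mu\sigma_{ji}
-\cF(v_i,-v_j,-v_k)\,S^\dag_{kj}V^\mu_{ki}\partial_\mu\sigma_{ji}\Big]\nonumber\\
+\,h_1\sum_{i,k}\frac{D}{v_i}\Big[&\,i\big(S^\dag_{ki}A^\mu_{ki}-P^\dag_{ki}V^\mu_{ki}\big)\partial_\mu t_\pi
+\big(P^\dag_{ki}A^\mu_{ki}-S^\dag_{ki}V^\mu_{ki}\big)\partial_\mu t_\sigma\Big]+\text{H.c.},
\label{master}
\end{align}
\end{widetext}
with $t_\pi=\sum_l\pi_{ll}/v_l$ and $t_\sigma=\sum_l\sigma_{ll}/v_l$. In the first two lines, a quark of flavor $i$ turns into flavor $j$ while the flavor $k$ is a spectator. The last line couples the diquark also to a meson that shares no flavor with it.

With isospin symmetry there are seven couplings of $A$ to $S$ and a pseudoscalar meson. They are listed in Table~\ref{tabG}. For $i\ne j$ they are the coefficients of $-iS^\dag_{kj}A^\mu_{ki}\partial_\mu\pi_{ji}$. For the neutral mesons we set $\pi_{11}=\eta_n+\pi^0$, $\pi_{22}=\eta_n-\pi^0$, and $\pi_{33}=\sqrt2\eta_s$, where $\eta_n$ and $\eta_s$ are the nonstrange and strange isoscalar fields. The two contributions to $A_{31}\to S_{31}$ then add up to
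\begin{align}
i\lag&=S^\dag_{31}A^\mu_{31}\partial_\mu\big[\cF(1,1,\alpha)\pi_{11}-\cF(\alpha,\alpha,1)\pi_{33}\nonumber\\
&\hspace{2.4cm}-(\alpha-1)h_1t_\pi\big]\nonumber\\
&\equiv S^\dag_{31}A^\mu_{31}\partial_\mu\big(G_2\pi^0+G_6\eta_n-\sqrt2G_7\eta_s\big).
\end{align}

\begin{table}[tb]
\centering
\caption{Couplings of the $A$ and $S$ diquarks to pseudoscalar mesons, labeled by the baryons that contain them.}
\label{tabG}
\begin{tabular}{c|l|l}\hline\hline
 & Transition & Coupling\\\hline
$G_1$ & $\Sigma_Q\to\Lambda_Q\pi$ & $F(1,1,1)+\alpha h_1+\alpha h_2$\\
$G_2$ & $\Xi'_Q\to\Xi_Q\pi$ & $F(1,1,\alpha)+\alpha h_1+h_2$\\
$G_3$ & $\Sigma_Q\to\Xi_QK$ & $F(1,\alpha,1)+h_1+h_2$\\
$G_4$ & $\Xi'_Q\to\Lambda_Q\bar K$ & $F(\alpha,1,1)+h_1+\alpha h_2$\\
$G_5$ & $\Omega_Q\to\Xi_Q\bar K$ & $F(\alpha,1,\alpha)+h_1+h_2$\\
$G_6$ & $\Xi'_Q\to\Xi_Q\eta_n$ & $F(1,1,\alpha)+(2-\alpha)h_1+h_2$\\
$G_7$ & $\Xi'_Q\to\Xi_Q\eta_s$ & $F(\alpha,\alpha,1)+h_1+h_2$\\\hline\hline
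\end{tabular}
\end{table}

For $F=g_1$ and the couplings~(\ref{special}), Table~\ref{tabG} gives
\begin{equation}
G_1=g_1+\alpha g_2,\qquad G_2=g_1+(2-\alpha)g_2,
\label{corrected}
\end{equation}
whereas Ref.~\cite{KOSS} has $G_2=g_1+g_2$. The difference is the term
\begin{align}
&-g_2\,\epsilon_{ijk}v_jA^\mu_{ij}\,\partial_\mu\pi_{km}S^\dag_m\nonumber\\
&\quad=-(\alpha-1)g_2\big(A^\mu_{23}\partial_\mu\pi_{1m}-A^\mu_{13}\partial_\mu\pi_{2m}\big)S^\dag_m
\end{align}
in $i\lag$, which is missing from Eq.~(17) of that paper. It vanishes by the symmetry of $A_{ij}$ only when $\alpha=1$. The corresponding $V\to P$ term is present in Eq.~(18) there, with which Eq.~(\ref{master}) agrees.

\subsection{Separation of the anomaly}\label{sec2D}

We measure the anomaly by its share of the $\Sigma_Q\to\Lambda_Q\pi$ coupling,
\begin{equation}
\rho\equiv\frac{\alpha(h_1+h_2)}{G_1}.
\end{equation}

\emph{Pion vertices do not determine $\rho$.} A general pion configuration is $\Sigma=f_\pi{\rm diag}(U,\alpha)$ with $U\in SU(2)$. Its adjugate is $f_\pi^2{\rm diag}(\alpha U^\dag,1)$, and hence
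\begin{equation}
\partial_\mu\adj\Sigma=\alpha f_\pi\,\partial_\mu\Sigma^\dag .
\label{blind}
\end{equation}
On these configurations the Lagrangian~(\ref{L2}) depends on $g_1$ and $h_1$ only through $g_1+\alpha h_1$. This holds for any number of pions, for all four diquarks, and for every $\alpha$. The replacement
\begin{equation}
g_1\to g_1-\alpha\lambda,\qquad h_1\to h_1+\lambda
\label{flat}
\end{equation}
changes no pion vertex, but it shifts $\rho$ by $\alpha\lambda/G_1$. The small value of $g_2$ found in Ref.~\cite{KOSS} thus reflects the near equality of $G_1$ and $G_2$. It implies a small $\rho$ only if the restriction~(\ref{special}) is assumed.

\emph{At second order, one kaon coupling is enough.} For $F=g_1$, Table~\ref{tabG} can be inverted:
\begin{equation}
g_1=\frac{\alpha G_5-G_1}{\alpha-1},\quad h_1=\frac{G_2-G_5}{\alpha-1},\quad h_2=\frac{G_1-G_2}{\alpha-1}.
\label{invert}
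\end{equation}
In particular,
\begin{equation}
\rho=\frac{\alpha}{\alpha-1}\Big(1-\frac{G_5}{G_1}\Big).
\label{rhoK}
\end{equation}
The seven couplings then obey four sum rules, which test the truncation:
\begin{equation}
\begin{split}
&G_3=G_5=G_7,\qquad G_2+G_6=2G_7,\\
&G_1-G_2=G_4-G_5 .
\end{split}
\label{sumrules}
\end{equation}
The $V\to P\pi$ coupling of the strange chiral partners, $H\equiv\cF(1,1,-\alpha)=g_1+\alpha h_1-h_2$, is invariant under Eq.~(\ref{flat}). It is therefore predicted by the ground-state pion decays alone:
\begin{equation}
H=G_2-\frac{2(G_1-G_2)}{\alpha-1}.
\label{partner}
\end{equation}

\emph{Two relations hold for arbitrary $F$.} Equations~(\ref{invert})--(\ref{partner}) are modified at third order. For example, $F=g_1+c_{002}z^2$ reproduces any values of $G_1$ and $G_2$ with no anomaly at all. However, $F$ enters $G_2$ and $G_6$ with the same arguments. Moreover, for $v_1=v_2=v$ Eq.~(\ref{master}) gives $G_1=F(v,v,v)+v_3(h_1+h_2)$, in which $F$ does not depend on $v_3$. It follows that
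\begin{align}
h_1&=\frac{G_2-G_6}{2(\alpha-1)},\label{rel1}\\
h_1+h_2&=\frac{\partial G_1}{\partial v_3}\bigg|_{v},\qquad
\rho=\frac{\partial\ln G_1}{\partial\ln v_3}\bigg|_{v}.\label{rel2}
\end{align}
These relations determine both anomalous couplings, however many symmetric Zweig-allowed terms are present and however large the flavor breaking is. The first compares $\pi^0$ and $\eta_n$ emission from $\Xi_Q'$. The second is the response of a nonstrange transition to the strange sea quark. They are corrected only by symmetric terms with closed traces and by anomalous terms with $N\ge4$.

Neither ingredient can be dropped. First, Eq.~(\ref{rel1}) is the only linear relation among $G_1,\dots,G_7$ from which $F$ cancels. Indeed, Table~\ref{tabG} evaluates $F$ at six distinct points in the variables $(x^2,y^2,z^2)$, and a polynomial can take any values there. A determination of $h_2$ from these couplings must therefore either truncate $F$ or vary the quark masses.

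Second, some restriction such as the Zweig rule is necessary in a fixed vacuum with $D\ne0$. Multiply an operator with $n>0$ by $(\det\Sigma^\dag/f_\pi^3D)^n$, or one with $n<0$ by $(\det\Sigma/f_\pi^3D)^{-n}$. By Eq.~(\ref{triality}) the product is $U(1)_A$ symmetric. The original operator is already linear in the meson fluctuation through its derivative, and the extra factor equals one in the vacuum. The two operators thus have identical one-meson vertices.

\section{Decays of $\Sigma_Q$ and $\Xi_Q'$ baryons}\label{sec3}

\subsection{Theoretical framework}

Consider the decay of a baryon of mass $M$, at rest, into a baryon of energy $E'$ and a pion with four-momentum $(E_\pi,\vec q\,)$. Following Ref.~\cite{KOSS}, each baryon is a color-singlet bound state of a diquark and a heavy quark. The $S$-wave relative wave functions $\phi_A$ and $\phi_S$ are normalized by $\int d^3p\,|\phi|^2/(2\pi)^3=1$.

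The heavy quark is a spectator, and the color overlap is $\frac13\sum_a1=1$. Up to a phase and the Clebsch--Gordan coefficient of the spins, the amplitude is
\begin{equation}
T=\sqrt2\,c\,G\sqrt{ME'}\int\!\frac{d^3p}{(2\pi)^3}\,w(\vec p\,)\,q_\mu\epsilon^\mu(\vec p\,),
\label{amp}
\end{equation}
where
\begin{equation}
w(\vec p\,)=\frac{\phi_S^*(\vec p-\xi\vec q\,)\,\phi_A(\vec p\,)}{\sqrt{E_A(\vec p\,)E_S(\vec p-\vec q\,)}},\quad \xi=\frac{m_Q}{m_S+m_Q}.
\end{equation}
Here $E_A$ and $E_S$ are the diquark energies. For $\Sigma_Q\to\Lambda_Q\pi$ we have $(G,c^2)=(G_1,1)$. For $\Xi_Q'\to\Xi_Q\pi^\pm$ and $\Xi_Q\pi^0$ we have $(G_2,1/2)$ and $(G_2,1/4)$, respectively.

If $\vec e$ is the polarization of the $A$ diquark in its rest frame, then
\begin{equation}
q_\mu\epsilon^\mu=E_\pi\frac{\vec p\cdot\vec e}{m_A}-\vec q\cdot\vec e-\frac{(\vec p\cdot\vec q\,)(\vec p\cdot\vec e\,)}{m_A(E_A+m_A)} .
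\end{equation}
The weight $w$ is invariant under rotations about $\vec q$. Inside the integral we may thus replace $\vec p\cdot\vec e$ by $p_\parallel\,\vec q\cdot\vec e/|\vec q\,|$, where $p_\parallel$ is the component of $\vec p$ along $\vec q$. The integral in Eq.~(\ref{amp}) becomes $-(\vec q\cdot\vec e\,)I$, with
\begin{equation}
I=\int\!\frac{d^3p}{(2\pi)^3}\,w\left[1+\frac{p_\parallel^2}{m_A(E_A+m_A)}-\frac{E_\pi p_\parallel}{m_A|\vec q\,|}\right].
\label{overlap}
\end{equation}
The last term is finite at threshold, because $w$ is smooth in $\vec q$ and even in $\vec p$ at $\vec q=0$.

For both baryon spins, $J=1/2$ and $3/2$, averaging over $J_z$ and summing over the heavy-quark spin leaves the diquark unpolarized. This replaces $|\vec q\cdot\vec e\,|^2$ by $|\vec q\,|^2/3$. Multiplying by the phase space $|\vec q\,|/(8\pi M^2)$, we find
\begin{equation}
\Gamma=\frac{X^2}{6\pi f_\pi^2}\,c^2\,\frac{E'}{M}\,|\vec q\,|^3,\qquad X=\frac{f_\pi}{\sqrt2}\,|G\,I| .
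\label{width}
\end{equation}
This has the familiar form of the baryon-level result~\cite{Yan,Detmold}, with $X$ now given by the wave functions. We write $X_1$ and $X_2$ for $G=G_1$ and $G_2$.

The width formula of Ref.~\cite{KOSS} has an additional term proportional to $E_\pi^2\langle p^2\rangle|\vec q\,|$. It results from averaging over the diquark momentum in the squared amplitude, whereas Eq.~(\ref{amp}) integrates the amplitude itself. That term has the threshold behavior of an $S$ wave, which parity forbids in these decays.\footnote{The amplitude of Ref.~\cite{KOSS} also contains an overall factor $1/3$, which does not arise for normalized color-singlet states. It only rescales the couplings.}

\subsection{Determination of coupling constants}

The flavor algebra of Sec.~\ref{sec2} is unchanged if each diquark field is replaced by the corresponding baryon field. In that description, which is also used in the Appendix of Ref.~\cite{KOSS}, $X_1$ and $X_2$ take the place of $G_1$ and $G_2$. We use it for the numerical values, since it needs no wave functions.

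The total pion width is $X^2\Phi/(6\pi f_\pi^2)$, where $\Phi=\sum c^2|\vec q\,|^3E'/M$ is summed over the charge channels. Table~\ref{tabX} gives the resulting values of $X$. We use only $J=3/2$ states, so that spin splitting is not mistaken for flavor breaking.

\begin{table}[tb]
\centering
\caption{Couplings $X$ of the $J=3/2$ baryons. The $\Xi_b^*$ data are from Ref.~\cite{LHCb} and the others from Ref.~\cite{PDG}. The final-state masses in MeV are $2286.46$ ($\Lambda_c$), $2467.71$ ($\Xi_c^+$), $2470.44$ ($\Xi_c^0$), $5619.60$ ($\Lambda_b$), $5791.9$ ($\Xi_b^0$), $5797.0$ ($\Xi_b^-$), $139.57$ ($\pi^\pm$), and $134.98$ ($\pi^0$). The errors come from the widths and from an uncertainty of $0.8$ MeV in the $\Xi_b^-$--$\Xi_b^0$ splitting.}
\label{tabX}
\begin{tabular}{l|ccc|c}\hline\hline
Baryon & $M$ (MeV) & $\Gamma$ (MeV) & $\Phi$ ($10^6\,$MeV$^3$) & $X$\\\hline
$\Sigma_c^{*++}$ & 2518.41 & $14.78^{+0.30}_{-0.40}$ & 5.020 & 0.686(8)\\
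$\Sigma_c^{*0}$ & 2518.48 & $15.3^{+0.4}_{-0.5}$ & 5.027 & 0.698(10)\\
$\Xi_c^{*+}$ & 2645.10 & 2.14(19) & 0.810 & 0.650(29)\\
$\Xi_c^{*0}$ & 2646.16 & 2.35(22) & 0.879 & 0.654(31)\\\hline
$\Sigma_b^{*+}$ & 5830.32 & 9.4(5) & 3.591 & 0.647(17)\\
$\Sigma_b^{*-}$ & 5834.74 & 10.4(8) & 3.998 & 0.645(25)\\
$\Xi_b^{*0}$ & 5952.37 & 0.87(8) & 0.302 & 0.679(32)\\
$\Xi_b^{*-}$ & 5955.74 & 1.43(11) & 0.431 & 0.728(30)\\\hline\hline
\end{tabular}
\end{table}

The weighted averages are
\begin{equation}
\begin{split}
&X_1^c=0.691(6),\qquad X_2^c=0.652(21),\\
&X_1^b=0.646(14),\qquad X_2^b=0.705(22).
\end{split}
\end{equation}
At second order, Eqs.~(\ref{invert}) and (\ref{partner}) then give
\begin{equation}
\begin{array}{lll}
h_2/G_1=0.08(4), & H/G_2=0.84(10) & (Q=c),\\[2pt]
h_2/G_1=-0.12(6), & H/G_2=1.23(10) & (Q=b).
\end{array}
\label{numbers}
\end{equation}
Under the restriction~(\ref{special}) these correspond to $g_2/g_1\simeq0.04$ and $-0.06$. The baryon-level magnitudes in Ref.~\cite{KOSS} are $0.07$ and $0.17$.

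The errors in Eq.~(\ref{numbers}) are experimental only. The charm and bottom values differ by about $2.8$ standard deviations, so even the sign of $h_2$ is not established. In the diquark description, $G_2/G_1$ also contains the ratio of the overlaps~(\ref{overlap}). The rough estimate $I\propto(m_Am_S)^{-1/2}$, with the diquark masses of Ref.~\cite{KOSS}, raises $G_2/G_1$ by about $20\%$. This is larger than the measured flavor breaking and can be absorbed in $F$, which is a further reason to prefer Eqs.~(\ref{rel1}) and (\ref{rel2}).

The freedom~(\ref{flat}) can now be shown explicitly. In the normalization of $X$, the two sets
\begin{equation}
(g_1,h_1,h_2)=
\begin{cases}(0.691,\,-0.053,\,0.053),\\ (0,\ 0.346,\ 0.053)\end{cases}
\end{equation}
describe the charm data equally well. They have $\rho=0$ and $\rho=1$, respectively.

A sizable $\rho$ would not require large flavor breaking. As an illustration, suppose that the axial-current matrix elements of $\Omega_Q\to\Xi_Q$ and $\Sigma_Q\to\Lambda_Q$ were exactly $SU(3)$ symmetric. The Goldberger--Treiman relation would give $G_5/G_1=f_\pi/f_K$, and Eq.~(\ref{rhoK}) would give $\rho\simeq0.39$.

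Finally, Eq.~(\ref{width}) matters most close to threshold. For $\Xi_b'^-$ we have $M=5935.13$ MeV~\cite{LHCb} and $\Phi=2.16\times10^4$ MeV$^3$. Taking $X=X_2^b$, as heavy-quark spin symmetry suggests, we obtain
\begin{equation}
\Gamma(\Xi_b'^-\to\Xi_b\pi)=0.067(8)\ {\rm MeV}.
\end{equation}
The diquark calculation of Ref.~\cite{KOSS} gave $0.24$ MeV, and the baryon-level model of Ref.~\cite{Kawakami} gave $0.085$ MeV with older inputs. The measured width is $0.03\pm0.01\pm0.03$ MeV~\cite{LHCb}. Our value is $1.1$ standard deviations above it, although it still exceeds the $90\%$ confidence limit of $0.05$ MeV quoted there.

\subsection{Couplings under chiral symmetry restoration}

As in Ref.~\cite{KOS}, we scale the condensates by a factor $x$ and keep the strange quark mass fixed:
\begin{equation}
v_1=v_2=x,\qquad v_3=\alpha(x)=x\,\frac{2f_K-f_\pi}{f_\pi}+\frac{m_s}{g_sf_\pi}.
\end{equation}
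Let $G_\sigma$ be the coupling of the nonstrange $A$ diquark to $P$ and the isovector scalar meson $a_0$. Equation~(\ref{master}) gives
\begin{equation}
\begin{split}
G_1(x)&=F(x,x,x)+\alpha(x)(h_1+h_2),\\
G_\sigma(x)&=F(x,-x,x)-\alpha(x)(h_1+h_2).
\end{split}
\label{Gx}
\end{equation}
The $x$ dependence of $G_1$ involves the combination $h_1+h_2$, which the vacuum widths leave undetermined.

The position $x_{\rm th}$ at which a decay channel closes depends only on the masses. If the available energy vanishes linearly there, Eq.~(\ref{width}) gives $\Gamma\propto(x-x_{\rm th})^{3/2}$. The formula of Ref.~\cite{KOSS} would give the exponent $1/2$.

At $x=0$, Eq.~(\ref{Gx}) separates the anomaly with no reference to $F$. We now show that this remains true when all operators are admitted, including closed traces and arbitrary $n$.

The background ${\rm diag}(0,0,v_3)$ is invariant under $SU(2)_R\times SU(2)_L$. The nonstrange part of $d^\mu$ is a $(2,2)$ and $d_{R,3}$ is a singlet. The meson in their vertex must then belong to the upper $2\times2$ block $\varphi$ of $\Sigma$ or to $\varphi^\dag$, and there is one invariant for each. The vertex is thus
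\begin{equation}
\epsilon_{ij}\,d^\mu_{ni}\,\partial_\mu\big(C_0\,\varphi^\dag+C_1\,\adj\varphi\big)_{jn}\,d^\dag_{R,3}
\label{twoflavor}
\end{equation}
plus its parity image, where the $2\times2$ adjugate is linear in $\varphi$.

The background is also invariant under the axial phase rotation of the $u$ and $d$ quarks alone. Its generator ${\rm diag}(1,1,0)$ equals $2/3$ of the $U(1)_A$ generator plus a traceless matrix. A chirally invariant operator with $U(1)_A$ charge $-6n$ therefore has charge $-4n$ under this rotation. The two terms of Eq.~(\ref{twoflavor}) have charges $0$ and $-4$. Hence $C_0$ comes only from $n=0$, and $C_1$ only from $n=1$.

For isovector mesons $\varphi=\sigma+i\pi$ is traceless, so that $\adj\varphi=-\varphi$. The combination in Eq.~(\ref{twoflavor}) becomes $(C_0-C_1)\sigma-i(C_0+C_1)\pi$, and we obtain
\begin{equation}
C_0=\frac{G_1(0)+G_\sigma(0)}{2},\qquad C_1=\frac{G_1(0)-G_\sigma(0)}{2}.
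\label{exact}
\end{equation}
The symmetric and anomalous parts of the coupling are thus separated exactly. At lowest order, $C_1=\alpha(0)(h_1+h_2)$. The determinant construction of Sec.~\ref{sec2D} does not apply here, because $D=0$. Equation~(\ref{exact}) concerns the vertices and holds whether or not the decays are kinematically open.

\section{Conclusion}\label{sec4}

We have classified the one-derivative chiral couplings of spin-0 and spin-1 diquarks. The classification is complete through third order in the meson field, and extends to all orders for the $U(1)_A$-symmetric terms that obey the Zweig rule. The results are as follows:
\begin{itemize}
\item[(i)] There are two anomalous couplings at second order. One of them is degenerate with $g_1$ in every pion vertex, by Eq.~(\ref{blind}). The measured widths constrain $h_2$ within the second-order theory, but they do not show that the anomaly is small.
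\item[(ii)] The one-meson vertices of all four diquarks follow from Eq.~(\ref{master}). At second order it gives the sum rules~(\ref{sumrules}) and (\ref{partner}), and it corrects the $\Xi_Q'\to\Xi_Q\pi$ coupling of Ref.~\cite{KOSS} to Eq.~(\ref{corrected}).
\item[(iii)] Equations~(\ref{rel1}) and (\ref{rel2}) determine both anomalous couplings, with the symmetric Zweig-allowed terms canceled to all orders. When two-flavor chiral symmetry is restored, Eq.~(\ref{exact}) separates the anomaly with no truncation in the meson field and no Zweig rule.
\item[(iv)] Integrating the amplitude over the diquark momentum restores the $P$-wave law~(\ref{width}). This removes most of the excess in the predicted $\Xi_b'^-$ width.
\end{itemize}

The value of the anomalous share $\rho$ remains open. The kaon and $\eta$ channels are closed for the ground states, so lattice QCD is the natural way to determine it. The calculation of Ref.~\cite{Detmold} could be extended to the $\Omega_Q\to\Xi_Q$ transition, for Eq.~(\ref{rhoK}), and to several strange sea-quark masses, for Eq.~(\ref{rel2}). Meson loops and symmetric terms with closed traces also contribute to the latter dependence, and they should be estimated in such a study.

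\appendix
\section{Derivation of the one-meson vertices}

We first explain why the derivative may be placed on a meson field. Up to terms of that type, integration by parts brings any other one-derivative coupling to the form ${\rm Tr}[Y^\dag\partial_\mu d^\mu]+\text{H.c.}$, where $Y$ is linear in $d_{R,L}$. The spin-1 Lagrangian contains the invariant mass term $m_{V0}^2{\rm Tr}[d^\dag_\mu d^\mu]$~\cite{KimV}. Under the shift $d_\mu\to d_\mu+\partial_\mu Y/m_{V0}^2$, the change of this term cancels the coupling.

The shift leaves the spin-1 field strength unchanged, apart from terms with the gluon field strength, which the model omits. It otherwise generates only terms bilinear in the spin-0 fields and couplings with two more powers of $\Sigma$. The procedure can therefore be repeated order by order.

We now evaluate $O_{pqr}$ at first order in the meson fluctuation. The undifferentiated fields give $f_\pi^{p+q+r}v_i^pv_j^qv_k^r$. Let $s=(-1)^q$ and $s'=(-1)^r$. The differentiated field is $\partial_\mu(\sigma-is\pi)_{ji}$, and the spin-1 field is $(A^\mu-s'V^\mu)_{ki}/\sqrt2$. We add the parity image, use Eq.~(\ref{eigen}), and suppress the indices and the derivative:
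\begin{align}
&\tfrac12(P^\dag+S^\dag)(A-s'V)(\sigma-is\pi)\nonumber\\
&\quad+\tfrac12(P^\dag-S^\dag)(A+s'V)(\sigma+is\pi)\nonumber\\
&=-is\,S^\dag A\pi+iss'P^\dag V\pi+P^\dag A\sigma-s'S^\dag V\sigma .
\label{expand}
\end{align}
Multiplying by $s\,c_{pqr}v_i^pv_j^qv_k^r$ and summing gives the terms with $F$ in Eq.~(\ref{master}).

The $h_1$ term is $O_{000}$ with $\Sigma^\dag$ replaced by $\adj\Sigma/f_\pi$. The variation of the adjugate is
\begin{equation}
\frac{\delta(\adj\Sigma)_{ji}}{f_\pi}=\frac{D}{v_i}\,\delta_{ji}\,(t_\sigma+it_\pi)-\frac{D}{v_iv_j}(\sigma+i\pi)_{ji}.
\end{equation}
We may therefore use Eq.~(\ref{expand}) with $s=s'=1$ and the substitutions
\begin{equation}
\begin{split}
\pi_{ji}&\to\frac{D}{v_iv_j}\pi_{ji}-\frac{D}{v_i}\delta_{ji}t_\pi,\\
\sigma_{ji}&\to-\frac{D}{v_iv_j}\sigma_{ji}+\frac{D}{v_i}\delta_{ji}t_\sigma .
\end{split}
\end{equation}
This gives the term $Dh_1/(xy)$ in Eq.~(\ref{calF}) and the last line of Eq.~(\ref{master}).

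In the $h_2$ term, the undifferentiated field has the flavor that differs from both $k$ and $j$. It contributes $f_\pi D/(v_jv_k)$. The term and its parity image give $h_2D/(v_jv_k)$ times
\begin{align}
&-\tfrac12(P^\dag+S^\dag)(A+V)(\sigma+i\pi)\nonumber\\
&\quad-\tfrac12(P^\dag-S^\dag)(A-V)(\sigma-i\pi)\nonumber\\
&=-iS^\dag A\pi-iP^\dag V\pi-P^\dag A\sigma-S^\dag V\sigma .
\end{align}
These four signs are the ones that $Dh_2/(yz)$ produces in Eq.~(\ref{master}), which completes the derivation.

\begin{thebibliography}{99}
\bibitem{Anselmino} M.~Anselmino, E.~Predazzi, S.~Ekelin, S.~Fredriksson, and D.~B.~Lichtenberg, Rev. Mod. Phys. \textbf{65}, 1199 (1993).
\bibitem{Jaffe} R.~L.~Jaffe, Phys. Rep. \textbf{409}, 1 (2005).
\bibitem{Yan} T.-M.~Yan \emph{et al.}, Phys. Rev. D \textbf{46}, 1148 (1992).
\bibitem{Cheng} H.-Y.~Cheng \emph{et al.}, ``Corrections to chiral dynamics of heavy hadrons: $SU(3)$ symmetry breaking,'' arXiv:hep-ph/9312304.
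\bibitem{Detmold} W.~Detmold, C.-J.~D.~Lin, and S.~Meinel, Phys. Rev. D \textbf{85}, 114508 (2012), arXiv:1203.3378.
\bibitem{tHooft} G.~'t~Hooft, Phys. Rev. Lett. \textbf{37}, 8 (1976).
\bibitem{Harada} M.~Harada, Y.-R.~Liu, M.~Oka, and K.~Suzuki, Phys. Rev. D \textbf{101}, 054038 (2020), arXiv:1912.09659.
\bibitem{KimV} Y.~Kim, Y.-R.~Liu, M.~Oka, and K.~Suzuki, Phys. Rev. D \textbf{104}, 054012 (2021).
\bibitem{Takada} H.~Takada, D.~Suenaga, M.~Harada, A.~Hosaka, and M.~Oka, ``Axial anomaly effect on three-quark and five-quark singly heavy baryons,'' arXiv:2307.15304.
\bibitem{Suenaga} D.~Suenaga and M.~Oka, ``Fate of $\Sigma_c$, $\Xi_c'$ and $\Omega_c$ baryons at high temperature with chiral restoration,'' arXiv:2411.12172.
\bibitem{Kawakami} Y.~Kawakami and M.~Harada, Phys. Rev. D \textbf{99}, 094016 (2019), arXiv:1902.06774.
\bibitem{KOSS} Y.~Kim, M.~Oka, D.~Suenaga, and K.~Suzuki, ``Strong decays of singly heavy baryons from a chiral effective theory of diquarks,'' arXiv:2212.08338.
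\bibitem{KOS} Y.~Kim, M.~Oka, and K.~Suzuki, ``Chiral effective theory of scalar and vector diquarks revisited,'' arXiv:2411.17803.
\bibitem{KM} D.~B.~Kaplan and A.~V.~Manohar, Phys. Rev. Lett. \textbf{56}, 2004 (1986).
\bibitem{Jungnickel} D.-U.~Jungnickel and C.~Wetterich, ``Effective linear meson model,'' arXiv:hep-ph/9606483.
\bibitem{Giacosa} F.~Giacosa, S.~Jafarzade, and R.~D.~Pisarski, ``Anomalous interactions between mesons with nonzero spin and glueballs,'' arXiv:2309.00086.
\bibitem{DCH} V.~Dmitra\v{s}inovi\'c, H.-X.~Chen, and A.~Hosaka, ``Baryon fields with $U_L(3)\times U_R(3)$ chiral symmetry V,'' arXiv:1812.03414.
\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups} (Princeton University Press, 1939).
\bibitem{Manohar} A.~V.~Manohar, ``Large $N$ QCD,'' arXiv:hep-ph/9802419.
\bibitem{LHCb} R.~Aaij \emph{et al.} (LHCb Collaboration), Phys. Rev. Lett. \textbf{131}, 171901 (2023), arXiv:2307.13399.
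\bibitem{PDG} R.~L.~Workman \emph{et al.} (Particle Data Group), Prog. Theor. Exp. Phys. \textbf{2022}, 083C01 (2022).
\end{thebibliography}

\end{document}
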